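\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Bool}{\mathbb{B}}
\newcommand{\SATA}{\mathsf{SATA}}
\newcommand{\Syn}{\mathsf{Syn}}
\newcommand{\MonRel}{\mathsf{MonRel}}
\newcommand{\sem}[1]{\langle #1\rangle}
\newcommand{\id}{\mathsf{id}}
\newcommand{\then}{\mathbin{;}}
\newcommand{\gCopy}{\mathsf{copy}}
\newcommand{\gDel}{\mathsf{del}}
\newcommand{\gOr}{\mathsf{or}}
\newcommand{\gZero}{\mathsf{zero}}
\newcommand{\gAnd}{\mathsf{and}}
\newcommand{\gOne}{\mathsf{one}}
\newcommand{\gSplit}{\mathsf{split}}
\newcommand{\gTest}{\mathsf{test}}
\newcommand{\dCup}{\mathsf{cup}}
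\newcommand{\dCap}{\mathsf{cap}}

\tikzset{bk/.style={circle,draw,fill=black,inner sep=1.3pt},
         wh/.style={circle,draw,fill=white,inner sep=1.3pt}}
\newcommand{\dgm}[1]{\begin{tikzpicture}[baseline=-0.5ex,x=1em,y=1em]#1\end{tikzpicture}}
\newcommand{\onetwo}[1]{\dgm{\draw (-0.8,0)--(0,0);
  \draw (0.9,0.45) to[out=180,in=70] (0,0) to[out=-70,in=180] (0.9,-0.45);
  \node[#1] at (0,0) {};}}
\newcommand{\twoone}[1]{\dgm{\draw (0.8,0)--(0,0);
  \draw (-0.9,0.45) to[out=0,in=110] (0,0) to[out=-110,in=0] (-0.9,-0.45);
  \node[#1] at (0,0) {};}}
\newcommand{\onezero}[1]{\dgm{\draw (-1,0)--(0,0);\node[#1] at (0,0) {};}}
\newcommand{\zeroone}[1]{\dgm{\draw (1,0)--(0,0);\node[#1] at (0,0) {};}}
\newcommand{\feedback}{\dgm{
  \draw (-2.4,0.8)--(-1.5,0.8) to[out=0,in=110] (-0.6,0.3)--(0.6,0.3)
        to[out=70,in=180] (1.5,0.8)--(2.4,0.8);
  \draw (0.6,0.3) to[out=-70,in=180] (1.5,-0.2) arc (90:-90:0.4)
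        --(-1.5,-1) arc (270:90:0.4) to[out=0,in=-110] (-0.6,0.3);
  \node[bk] at (-0.6,0.3) {};\node[bk] at (0.6,0.3) {};}}
\newcommand{\plainwire}{\dgm{\draw (-1,0)--(1,0);}}

\title{A Short Completeness Proof for the\\ Diagrammatic Calculus of Boolean Satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the string diagram calculus $\SATA$ of Gu, Piedeleu and
Zanasi is sound and complete for inclusions of monotone relations between tuples of
Booleans. First, we show that the single-output diagrams built from six of its eight
generators form distributive lattices. Second, we derive Boole's rule for eliminating
an unknown, which reduces any diagram without outputs to one equation $f=0$.

\medskip\noindent
\emph{Keywords:} String diagrams, Completeness, Monotone relations,
Distributive lattices, Variable elimination
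\end{abstract}

\section{Introduction}\label{sec:intro}

In 1854, Boole showed how to remove an unknown from a logical equation: what
$f(u)=0$ says about the remaining variables is that
$f(1)\land f(0)=0$~\cite[Chapter~VII]{Boole}. A century later, the clausal form of
this rule became the basis of the Davis--Putnam procedure for
satisfiability~\cite{DP}. More recently, Gu, Piedeleu and Zanasi~\cite{GPZ} introduced
$\SATA$, a calculus of string diagrams in which existential quantification is part of
the algebra, so that satisfiability can be established by equational reasoning. Their
main theorem says that an inequality between diagrams is derivable exactly when it
holds between the monotone relations they denote.

This paper proves that theorem by carrying out Boole's elimination inside the calculus.

\smallskip

The argument of~\cite{GPZ}, the only earlier one we know of, works with clauses. It
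rewrites a diagram into a pre-normal form, identifies this with a Boolean matrix by
means of a completeness theorem for matrices, deletes the subsumed clauses, and shows
that the resulting minimal set of clauses is determined by the semantics. A further
step passes from equalities to inequalities.

All of this can be avoided by working with formulas. Six of the eight generators are
the gates of monotone circuits, and the axioms make these circuits into distributive
lattices. Inequalities between circuits can therefore be checked on truth tables. The
one real obstacle is then a bent wire feeding two inputs $u,v$ of a monotone circuit
$f$. Setting $p=f(1,0)$ and $q=f(0,1)$, we have
\[
p\land q\land(u\lor v)\;\le\; f(u,v)\;\le\;(p\lor v)\land(q\lor u).
\]
Both bounds have a fixed shape, however complicated $f$ may be. One adjunction removes
the bent wire from the lower bound, the loop axiom removes it from the upper bound, and
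in both cases what remains is the equation $p\land q=0$. So the same is true of $f$.

The proof uses no lemma of~\cite{GPZ}. The only theorem we import is Fox's elementary
characterisation of categorical products~\cite{Fox}, which lets us write circuits as
terms.

\smallskip
\noindent\textbf{Synopsis.} Section~\ref{sec:semantics} fixes notation for monotone
relations. Section~\ref{sec:calculus} recalls the calculus and states the theorem,
which is proved in Section~\ref{sec:proof}. Section~\ref{sec:conclusion} discusses
related work.

\section{Monotone Functions and Monotone Relations}\label{sec:semantics}

Let $\Bool=\{0,1\}$ with $0\le 1$. We order $\Bool^m$ componentwise, and identify
$\Bool^m\times\Bool^n$ with $\Bool^{m+n}$. Composition is always written from left to
right.

\begin{definition}
For posets $X$ and $Y$, a \emph{monotone relation} $X\to Y$ is a subset
$R\subseteq X\times Y$ which contains $(a',b')$ whenever $(a,b)\in R$, $a'\le a$ and
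$b\le b'$.
\end{definition}

With relational composition and the cartesian product, monotone relations form a
symmetric monoidal category $\MonRel$, in which the identity on $X$ is the order of
$X$ (see e.g.~\cite[Chapter~4]{FS}). Both operations preserve inclusions.

A monotone function $\varphi\colon X\to Y$ yields two monotone relations,
\[
\varphi_*=\{(a,b)\mid \varphi(a)\le b\}\colon X\to Y,
\qquad
\varphi^*=\{(b,a)\mid b\le\varphi(a)\}\colon Y\to X.
\]
Both constructions preserve identities, symmetries and products; the first preserves
composition and the second reverses it. The relation $\varphi_*$ determines $\varphi$,
since $\varphi(a)$ is the least element related to $a$. Finally,
\begin{equation}\label{eq:semadj}
\id_X\subseteq\varphi_*\then\varphi^*
\qquad\text{and}\qquad
\varphi^*\then\varphi_*\subseteq\id_Y,
\end{equation}
by monotonicity of $\varphi$ and transitivity of $\le$, respectively.

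\section{The Diagrammatic Calculus}\label{sec:calculus}

In this section we recall the syntax, semantics and axioms of~\cite{GPZ}. We give
names to the generators so that derivations can be written as terms.

\begin{definition}\label{def:syntax}
$\Syn$ is the free strict symmetric monoidal category on one object and the eight
generators below. Its objects are natural numbers, its morphisms are called
\emph{diagrams}, and its monoidal product is written $\oplus$. The \emph{semantics} is
the symmetric monoidal functor $\sem{\cdot}\colon\Syn\to\MonRel$ which sends $n$ to
$\Bool^n$, and each generator to the relation that holds between inputs $a$ and outputs
$b$ under the stated condition.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{cll@{\qquad\quad}cll}
\onetwo{bk} & \gCopy\colon 1\to2 & a\le b_1\land b_2 &
\onezero{bk} & \gDel\colon 1\to0 & \text{always}\\
\twoone{bk} & \gOr\colon 2\to1 & a_1\lor a_2\le b &
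\zeroone{bk} & \gZero\colon 0\to1 & \text{always}\\
\twoone{wh} & \gAnd\colon 2\to1 & a_1\land a_2\le b &
\zeroone{wh} & \gOne\colon 0\to1 & b=1\\
\onetwo{wh} & \gSplit\colon 1\to2 & a\le b_1\lor b_2 &
\onezero{wh} & \gTest\colon 1\to0 & a=0
\end{array}
\]
\end{definition}

We write $\id$ for $\id_1$ and $\sigma\colon2\to2$ for the symmetry, and we abbreviate
\[
\dCup=\gOne\then\gSplit\colon 0\to2,\qquad\qquad \dCap=\gAnd\then\gTest\colon 2\to0.
\]
Recall that a comonoid $(\delta,\varepsilon)$ and a monoid $(\mu,\eta)$ form a
\emph{bimonoid} if
\[
\mu\then\delta=(\delta\oplus\delta)\then(\id\oplus\sigma\oplus\id)\then(\mu\oplus\mu),
\qquad \mu\then\varepsilon=\varepsilon\oplus\varepsilon,
\qquad \eta\then\delta=\eta\oplus\eta,
\qquad \eta\then\varepsilon=\id_0,
\]
and that $l\dashv r$, for $l\colon m\to n$ and $r\colon n\to m$, stands for the two
inequalities $\id_m\le l\then r$ and $r\then l\le\id_n$. The axioms are displayed as
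pictures in~\cite[Figure~1]{GPZ}. We state them as terms, following their description
in Sections~3 and~4.3 of that paper and keeping the same four blocks.

\begin{itemize}
\item[(A)] $(\gCopy,\gDel)$ is a commutative comonoid and $(\gOr,\gZero)$ is a
commutative monoid. They form a bimonoid, $\gCopy\then\gOr=\id$, and a vacuous
feedback loop can be removed:
\begin{equation}\tag{A14}\label{eq:loop}
(\id\oplus\dCup)\then\big((\gOr\then\gCopy)\oplus\id\big)\then(\id\oplus\dCap)=\id,
\qquad\text{that is,}\quad \feedback\;=\;\plainwire\,.
\end{equation}
\item[(B)] $(\gAnd,\gOne)$ is a commutative monoid and $(\gSplit,\gTest)$ is a
commutative comonoid. They satisfy the Frobenius law
\begin{equation}\label{eq:frob}
(\id\oplus\gSplit)\then(\gAnd\oplus\id)\;=\;\gAnd\then\gSplit\;=\;
(\gSplit\oplus\id)\then(\id\oplus\gAnd).
\end{equation}
\item[(C)] $(\gCopy,\gDel)$ forms a bimonoid with $(\gAnd,\gOne)$, and
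$(\gSplit,\gTest)$ forms a bimonoid with $(\gOr,\gZero)$.
\item[(D)] $\gAnd\dashv\gCopy\dashv\gOr\dashv\gSplit$ \ and \
$\gOne\dashv\gDel\dashv\gZero\dashv\gTest$.
\end{itemize}

Let $\le_{\SATA}$ be the least preorder on diagrams that is compatible with $\then$ and
$\oplus$ and contains these axioms, an equation counting as two inequalities. Between
diagrams, $\le$ will mean $\le_{\SATA}$, and $=$ will mean inequality in both
directions.

\begin{theorem}[Soundness and Completeness~\cite{GPZ}]\label{thm:main}
Let $c,d\colon m\to n$ be diagrams. Then $c\le_{\SATA}d$ if and only if
$\sem{c}\subseteq\sem{d}$.
\end{theorem}

Before turning to the proof, we record two immediate consequences of the axioms.
\begin{itemize}
\item If $l\dashv r$, then
\begin{equation}\label{eq:adj}
c\then l\le d\iff c\le d\then r .
\end{equation}
Indeed, the left side gives $c\le c\then l\then r\le d\then r$, and the right side
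gives $c\then l\le d\then r\then l\le d$.
\item Precomposing the first equation of~\eqref{eq:frob} with $\id\oplus\gOne$, and
then postcomposing with $\gTest\oplus\id$, gives in turn
\begin{equation}\label{eq:snake}
(\id\oplus\dCup)\then(\gAnd\oplus\id)=\gSplit
\qquad\text{and}\qquad
(\id\oplus\dCup)\then(\dCap\oplus\id)=\id .
\end{equation}
\end{itemize}

\section{Soundness and Completeness}\label{sec:proof}

We begin with soundness, for which it is enough to check the axioms. Let
$\Delta\colon\Bool\to\Bool^2$ be the diagonal and $t\colon\Bool\to\Bool^0$ the unique
map, and view $0$ and $1$ as maps $\Bool^0\to\Bool$. Then
\begin{align*}
\sem{\gAnd}&=\land_*, & \sem{\gCopy}&=\land^*=\Delta_*, &
\sem{\gOr}&=\Delta^*=\lor_*, & \sem{\gSplit}&=\lor^*,\\
\sem{\gOne}&=1_*, & \sem{\gDel}&=1^*=t_*, &
\sem{\gZero}&=t^*=0_*, & \sem{\gTest}&=0^*.
\end{align*}
Block (D) is thus an instance of~\eqref{eq:semadj}. As functions, $(\Delta,t)$ is a
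commutative comonoid, $(\lor,0)$ and $(\land,1)$ are commutative monoids forming
bimonoids with it, and $\Delta\then\lor$ is the identity. Applying $(-)_*$ and $(-)^*$
to these facts gives all the other axioms except~\eqref{eq:frob} and~\eqref{eq:loop}.
The left side of~\eqref{eq:frob} relates $(a_1,a_2)$ to $(b_1,b_2)$ when some $w$
satisfies $a_2\le w\lor b_2$ and $a_1\land w\le b_1$. Trying $w=0$ and $w=1$, this says
that $a_2\le b_2$ or $a_1\le b_1$, which is equivalent to
$a_1\land a_2\le b_1\lor b_2$. The right side is symmetric. The left side
of~\eqref{eq:loop} relates $a$ to $b$ when some $u,v,w$ satisfy $u\lor v=1$,
$a\lor u\le b\land w$ and $w\land v=0$. This forces $a\le b$; conversely, if $a\le b$,
take $u=w=a$ and $v=\lnot a$.

\medskip

The rest of the section proves completeness, according to the following plan.
\begin{itemize}
\item Monotone circuits form distributive lattices (Lemma~\ref{lem:lattice}), so they
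can be compared by their truth tables (Lemma~\ref{lem:truth}).
\item Boole's elimination rule is derivable (Lemma~\ref{lem:elim}).
\item Hence a diagram without outputs is a circuit followed by $\gTest$
(Lemma~\ref{lem:normal}), and comparing two such diagrams amounts to comparing two
circuits.
\end{itemize}
As in~\cite{GPZ}, we first dispose of the outputs by bending them.

\begin{lemma}\label{lem:bend}
If completeness holds for diagrams with codomain $0$, then it holds for all diagrams.
\end{lemma}
\begin{proof}
We use induction on the codomain. For $c\colon m\to n+1$, define
$c'=(c\oplus\id)\then(\id_n\oplus\dCap)\colon m+1\to n$. By~\eqref{eq:snake},
$c=(\id_m\oplus\dCup)\then(c'\oplus\id)$. If $\sem{c}\subseteq\sem{d}$ then
$\sem{c'}\subseteq\sem{d'}$, so $c'\le d'$ by the induction hypothesis, and therefore
$c\le d$.
\end{proof}

\subsection{Monotone circuits}

\begin{definition}
A \emph{circuit} is a diagram in which $\gSplit$ and $\gTest$ do not occur. We write
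$L_m$ for the set of circuits $m\to1$, taken up to equality in $\SATA$.
\end{definition}

Let $\gCopy_m\colon m\to2m$ and $\gDel_m\colon m\to0$ copy and delete $m$ wires. Every
circuit $h\colon m\to n$ is a comonoid homomorphism:
\begin{equation}\label{eq:nat}
h\then\gCopy_n=\gCopy_m\then(h\oplus h),\qquad\qquad h\then\gDel_n=\gDel_m .
\end{equation}
For $\gOr,\gZero,\gAnd,\gOne$ these are bimonoid laws from (A) and (C). For $\gCopy$
and $\gDel$ they follow from the commutative comonoid laws. They hold for identities
and symmetries, and are preserved by $\then$ and $\oplus$.

Fox's theorem~\cite{Fox} says that if the objects of a symmetric monoidal category
carry commutative comonoids, compatibly with the monoidal product, and all morphisms
are comonoid homomorphisms, then the monoidal product is a categorical product. It
applies to circuits by~\eqref{eq:nat}. The projections and the pairing are
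\[
x_i=\gDel_{i-1}\oplus\id\oplus\gDel_{m-i}\in L_m,
\qquad\qquad (f,g)=\gCopy_m\then(f\oplus g).
\]
Thus a circuit is the tuple of its components, and precomposition with a circuit acts
on each component. Tuples are also ordered componentwise, because pairing and
projecting preserve $\le$. For $f,g\in L_m$ we set
\[
f\lor g=(f,g)\then\gOr,\qquad f\land g=(f,g)\then\gAnd,\qquad
0=\gDel_m\then\gZero,\qquad 1=\gDel_m\then\gOne .
\]
Since a larger function $\varphi$ gives a smaller relation $\varphi_*$, the order we
want on $L_m$ is the reverse of the order on diagrams: we write $f\sqsubseteq g$ for
$g\le f$.

\begin{lemma}\label{lem:lattice}
With these operations, $(L_m,\sqsubseteq)$ is a bounded distributive lattice, generated
by $x_1,\dots,x_m$.
\end{lemma}
\begin{proof}
Let $f,g,h\in L_m$. By~\eqref{eq:nat} we have $h\then\gCopy=(h,h)$ and
$h\then\gDel=\gDel_m$. Applying~\eqref{eq:adj} to $\gCopy\dashv\gOr$ and
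$\gAnd\dashv\gCopy$ therefore gives
\[
h\le f\lor g\iff(h,h)\le(f,g),\qquad\qquad
f\land g\le h\iff(f,g)\le(h,h),
\]
and applying it to $\gDel\dashv\gZero$ and $\gOne\dashv\gDel$ gives $h\le0$ and
$1\le h$. So $\lor,\land,0,1$ are the join, meet, bottom and top for $\sqsubseteq$.

For distributivity, we use the two halves of $\gOr\dashv\gSplit$, with~\eqref{eq:frob}
in between:
\begin{align*}
(\gAnd\oplus\id)\then\gOr
&\le(\id\oplus\gOr)\then(\id\oplus\gSplit)\then(\gAnd\oplus\id)\then\gOr\\
&=(\id\oplus\gOr)\then\gAnd\then\gSplit\then\gOr
\;\le\;(\id\oplus\gOr)\then\gAnd .
\end{align*}
Precomposing with $(f,g,h)$ gives $f\land(g\lor h)\sqsubseteq(f\land g)\lor h$ for all
$f,g,h$. Using this twice,
\[
f\land(g\lor h)\;\sqsubseteq\;f\land\big(h\lor(f\land g)\big)
\;\sqsubseteq\;(f\land h)\lor(f\land g),
\]
and the reverse inequality holds in any lattice.

Finally, the components of the six generators, of identities and of symmetries are
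lattice terms in the projections. This property passes to all circuits, since $\then$
substitutes terms into terms and $\oplus$ renames variables.
\end{proof}

Each of the six generators denotes a relation of the form $\varphi_*$, hence so does
each $f\in L_m$. By soundness, the monotone function $\varphi\colon\Bool^m\to\Bool$
does not depend on the circuit chosen to represent $f$. We write $f(a)$ for
$\varphi(a)$. Evaluation at $a$ preserves $\lor,\land,0,1$ and sends $x_i$ to $a_i$.

\begin{lemma}\label{lem:truth}
Let $f,g\in L_m$. If $f(a)\le g(a)$ for all $a\in\Bool^m$, then $f\sqsubseteq g$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lattice}, $f$ and $g$ are (possibly empty) joins of monomials
$x_S=\bigwedge_{i\in S}x_i$. Let $x_S$ be a monomial of $f$, and let $a$ be the
characteristic vector of $S$. Then $f(a)=1$, so $g(a)=1$, so $g$ has a monomial $x_T$
with $T\subseteq S$. Thus $x_S\sqsubseteq x_T\sqsubseteq g$. Taking the join over the
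monomials of $f$ gives $f\sqsubseteq g$.
\end{proof}

\subsection{Elimination}

For $f\in L_m$, let $Z(f)=f\then\gTest\colon m\to0$. This diagram expresses the
equation $f=0$: its semantics, viewed as a subset of $\Bool^m$, is
$\{a\mid f(a)=0\}$. By definition, $f\sqsubseteq g$ implies $Z(g)\le Z(f)$. Moreover,
\begin{equation}\label{eq:Z}
(f,g)\then\dCap=Z(f\land g),\qquad\qquad
(f,g)\then(\gTest\oplus\gTest)=Z(f\lor g),
\end{equation}
by the definition of $\dCap$ and by the law $\gOr\then\gTest=\gTest\oplus\gTest$ of
(C), respectively.

\begin{lemma}[Elimination]\label{lem:elim}
Let $f\in L_{m+2}$, and define $p,q\in L_m$ by
$p=(\id_m\oplus\gOne\oplus\gZero)\then f$ and
$q=(\id_m\oplus\gZero\oplus\gOne)\then f$. Then
\[
(\id_m\oplus\dCup)\then Z(f)=Z(p\land q).
\]
\end{lemma}
\begin{proof}
Write $u=x_{m+1}$ and $v=x_{m+2}$. Regarding $p$ and $q$ also as elements of $L_{m+2}$
that delete their last two inputs, let
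\[
f^-=p\land q\land(u\lor v),\qquad\qquad f^+=(p\lor v)\land(q\lor u).
\]
Fix the values of the first $m$ inputs. As $f$ computes a monotone function, the four
choices for the last two give
\[
\begin{array}{c|cccc}
(u,v) & (0,0) & (1,0) & (0,1) & (1,1)\\\hline
f^- & 0 & p\land q & p\land q & p\land q\\
f & \le p\land q & p & q & \ge p\lor q\\
f^+ & p\land q & p & q & 1
\end{array}
\]
Hence $f^-\sqsubseteq f\sqsubseteq f^+$ by Lemma~\ref{lem:truth}, and so
\[
(\id_m\oplus\dCup)\then Z(f^+)\;\le\;(\id_m\oplus\dCup)\then Z(f)
\;\le\;(\id_m\oplus\dCup)\then Z(f^-).
\]
It remains to compare the two ends with $Z(p\land q)$.

For the right end, put $r=p\land q\in L_m$, so that $f^-=(r\oplus\gOr)\then\gAnd$.
From $\gOr\dashv\gSplit$ we get $\dCup\then\gOr=\gOne\then\gSplit\then\gOr\le\gOne$.
Therefore
\[
(\id_m\oplus\dCup)\then Z(f^-)
=\big(r\oplus(\dCup\then\gOr)\big)\then\gAnd\then\gTest
\;\le\;(r\oplus\gOne)\then\gAnd\then\gTest=Z(r).
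\]

For the left end, use~\eqref{eq:loop} to insert a loop on the second input of $\dCap$:
\[
\dCap=(\id_2\oplus\dCup)\then\big(\id\oplus(\gOr\then\gCopy)\oplus\id\big)
\then(\dCap\oplus\dCap).
\]
Precompose both sides with $(p,q)\colon m\to2$. By the interchange law,
$(p,q)\then(\id_2\oplus\dCup)=(\id_m\oplus\dCup)\then(p,q,u,v)$. Using~\eqref{eq:Z}
and then distributivity, we obtain
\begin{align*}
Z(p\land q)
&=(\id_m\oplus\dCup)\then(p,\;q\lor u,\;q\lor u,\;v)\then(\dCap\oplus\dCap)\\
&=(\id_m\oplus\dCup)\then Z\big((p\land(q\lor u))\lor((q\lor u)\land v)\big)\\
&=(\id_m\oplus\dCup)\then Z(f^+).\qedhere
\end{align*}
\end{proof}

\begin{example}
Take $f=(x_1\land u)\lor(x_2\land v)$, so that $p=x_1$ and $q=x_2$. The diagram $Z(f)$
expresses the clauses $\lnot x_1\lor\lnot u$ and $\lnot x_2\lor\lnot v$, and the cup
adds the clause $u\lor v$. Lemma~\ref{lem:elim} replaces all three by
$Z(x_1\land x_2)$, that is, by their resolvent $\lnot x_1\lor\lnot x_2$.
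\end{example}

\subsection{Normal form and completeness}

\begin{lemma}[Normal form]\label{lem:normal}
For every diagram $c\colon m\to0$ there is $f\in L_m$ such that $c=Z(f)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:snake}, we may assume that $c$ is built from circuits, $\dCup$ and
$\gTest$. Using the interchange law, and moving wires with symmetries (which are
circuits), we can then write $c$ as a sequential composite of layers, each of which is
a circuit $h$, or $\id_k\oplus\gTest$, or $\id_k\oplus\dCup$. We use induction on the
number of layers. If there are none, then $c=\id_0=\gZero\then\gTest=Z(0)$ by (C).
Otherwise, by the induction hypothesis, $c$ is its first layer followed by some $Z(f)$,
and
\begin{align*}
h\then Z(f)&=Z(h\then f) &&\text{by definition,}\\
(\id_k\oplus\gTest)\then Z(f)&=(f\oplus\id)\then(\gTest\oplus\gTest)
   =Z\big((f\oplus\id)\then\gOr\big) &&\text{by (C),}\\
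(\id_k\oplus\dCup)\then Z(f)&=Z(p\land q) &&\text{by Lemma~\ref{lem:elim}.}\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Soundness was shown at the start of this section. Suppose that
$\sem{c}\subseteq\sem{d}$. By Lemma~\ref{lem:bend} we may assume that $c$ and $d$ have
codomain $0$, and by Lemma~\ref{lem:normal} we can write $c=Z(f)$ and $d=Z(g)$. By
soundness, the inclusion says that $f(a)=0$ implies $g(a)=0$; in other words,
$g(a)\le f(a)$ for all $a$. Lemma~\ref{lem:truth} gives $g\sqsubseteq f$, and hence
$c=Z(f)\le Z(g)=d$.
\end{proof}

\begin{remark}
As noted in~\cite{GPZ}, the semantics is also full. Indeed, a monotone relation
$R\colon\Bool^m\to\Bool^0$ is a downward closed subset of $\Bool^m$, so it is denoted
by $Z(f)$ for $f=\bigvee_{a\notin R}\bigwedge_{i:\,a_i=1}x_i$. Other codomains reduce
to this case by the bending in Lemma~\ref{lem:bend}, which by soundness is also valid
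in $\MonRel$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The proof assigns a clear role to each group of axioms. The bimonoid laws turn circuits
into terms, the adjunctions turn terms into a lattice, and the Frobenius law makes this
lattice distributive. The loop axiom appears once, in Lemma~\ref{lem:elim}. That lemma
is the new step: bounding an arbitrary circuit by two circuits of fixed shape takes the
place of the rewriting to pre-normal form in~\cite{GPZ}.

The other ingredients have well-known sources. The reduction to diagrams without
outputs, and the general plan of finding a normal form for them, come from~\cite{GPZ};
the same adjunctions occur in the calculus of automata of Piedeleu and
Zanasi~\cite{PZ}. Obtaining meets from an adjoint to copying is standard for cartesian
bicategories~\cite{CW}. The inequality $f\land(g\lor h)\sqsubseteq(f\land g)\lor h$ is
the weak distributive law, which Cockett and Seely~\cite{CS} identified as the
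algebraic content of the cut rule; the link between cut and distributive lattices goes
back to Lorenzen~\cite{Lorenzen}. Lemma~\ref{lem:truth} is the classical argument
describing free distributive lattices~\cite{Birkhoff}, and the formula $p\land q$ in
Lemma~\ref{lem:elim} is Boole's. For a different calculus, Bonchi and
Cioffo~\cite{BC1,BC2} also rely on a fragment of ordinary circuits: they prove
completeness for partial Boolean circuits using completeness for total ones.

A natural question is whether elimination can be adapted to the calculus of~\cite{PZ},
where wires carry languages, and where completeness for the full syntax was left open.
There a feedback loop computes a Kleene star, so one should not expect two evaluations
to be enough to remove it.

\end{document}
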